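\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rk}{Remark}
\newtheorem*{exs}{Examples}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\oD}{\overline{\mathbb{D}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ba}{{\boldsymbol{\alpha}}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\Law}{\mathrm{Law}}

\title{Iterated stable laminations of the disk:\\ dimension and mutual singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kortchemski and Marzouk introduced the random subset of the disk obtained by drawing an $\alpha_2$-stable lamination in every face of an $\alpha_1$-stable lamination, then an $\alpha_3$-stable lamination in every new face, and so on. We prove the formula that they predicted for its Hausdorff dimension. We also answer their singularity question: distinct finite sequences of indices always give mutually singular laws, even when the dimensions agree. For infinitely many iterations, we compute the dimension and show that the limit is a triangulation exactly when $\prod_k\alpha_k=\infty$. Our main tool is a description of the dual tree spanned by uniform points of the circle, from whose local structure the indices can be read one at a time, starting from the last.
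\end{abstract}

\section{Introduction}

\subsection{Model and motivation}

Let $\oD$ be the closed unit disk and $\bS^1$ its boundary, and write $e(s)=\exp(-2i\pi s)$. A \emph{lamination} is the union of $\bS^1$ and a closed family of chords that do not cross in the open disk. Its \emph{faces} are the connected components of its complement in $\oD$.

Random laminations arise as limits of noncrossing structures on large polygons. The first example was Aldous' Brownian triangulation \cite{Ald94}, which has Hausdorff dimension $3/2$ (see \cite{LGP08} for a proof). Kortchemski \cite{Kor14} placed it in a family $(\bL_\alpha)_{1<\alpha\le2}$ of \emph{stable laminations}, of dimension $2-1/\alpha$. These are limits of dissections with large faces and of noncrossing partitions with large blocks \cite{KM17}.

For $\alpha<2$ the faces of $\bL_\alpha$ have infinitely many sides, which leaves room for more chords. In the last section of \cite{KM16}, Kortchemski and Marzouk fill these faces with independent stable laminations and repeat the operation. They predict the Hausdorff dimension of the result, by comparing the boundaries of its faces with ranges of composed stable subordinators. They also ask whether different sequences of indices give singular laws. We settle both problems.

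\paragraph*{Stable laminations}
For $\alpha\in(1,2]$, let $X$ be the normalized excursion of the spectrally positive L\'evy process with Laplace exponent $\lambda^\alpha$. If $\alpha=2$, the chords of $\bL_2$ are the $[e(s),e(t)]$ such that $X_s=X_t=\min_{[s,t]}X$. If $\alpha<2$, the chords of $\bL_\alpha$ are the $[e(s),e(t)]$ such that $t=\inf\{u>s:X_u\le X_{s-}\}$.

When $\alpha<2$, the faces correspond to the jumps of $X$ \cite{Kor14}. If the face $V$ corresponds to a jump of size $\Delta$ at time $s$, set
\[
f_V(x)=\inf\{r>s: X_r<X_s-x\Delta\},\qquad 0\le x\le1 .
\]
The vertices of $V$ are the points $e(r)$ with $r$ in the closed range of $f_V$. The face has an \emph{outer side}, joining $e(f_V(0))$ to $e(f_V(1))$. It also has an \emph{inner side} joining $e(f_V(x-))$ to $e(f_V(x))$ for each discontinuity $x$ of $f_V$, and we call $x$ the \emph{position} of this side.

\paragraph*{Iterated laminations}
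For a lamination $L$, let
\[
P(L)=\{(s,t): 0<s<t<1,\ [e(s),e(t)]\text{ is a chord of }L\},
\]
and let $f_V(L)$ be the union of the chords $[e(f_V(s)),e(f_V(t))]$ over $(s,t)\in P(L)$.

Take $\ba=(\alpha_1,\dots,\alpha_q)$ with $\alpha_k\in(1,2)$ for $k<q$ and $\alpha_q\in(1,2]$, and write $\ba'=(\alpha_2,\dots,\alpha_q)$. We set $\bL^\ba=\bL_{\alpha_1}$ if $q=1$, and otherwise
\begin{equation}\label{eq:def}
\bL^{\ba}=\overline{\bL_{\alpha_1}\cup\bigcup_V f_V(L_V)} .
\end{equation}
Here $V$ runs over the faces of $\bL_{\alpha_1}$, and the $L_V$ are independent copies of $\bL^{\ba'}$, independent of $\bL_{\alpha_1}$. Stopping this recursion at depth $k$ gives an increasing sequence $\bL^{(1)}\subset\bL^{(2)}\subset\cdots$, where $\bL^{(k)}$ has indices $(\alpha_1,\dots,\alpha_k)$. For an infinite sequence $\ba$ with values in $(1,2)$, we let $\bL^\ba$ be the closure of $\bigcup_k\bL^{(k)}$.

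Sequences of either kind are called \emph{admissible}. We put
\[
\beta_0=1,\qquad \beta_k=\frac1{\alpha_1\cdots\alpha_k}.
\]

\subsection{Main results}

\begin{thm}\label{thm:dim}
For every admissible sequence $\ba$, finite or infinite, almost surely
\[
\dim\bL^\ba=1+\sup_{k\ge1}\,(\beta_{k-1}-\beta_k)
=1+\sup_{k\ge1}\frac1{\alpha_1\cdots\alpha_{k-1}}\Big(1-\frac1{\alpha_k}\Big).
\]
\end{thm}

For finite sequences, this is the formula predicted in \cite{KM16}.

\begin{exs}
If $\alpha_k=(q+2-k)/(q+1-k)$ for $1\le k\le q$, then $\alpha_q=2$ and $\dim\bL^\ba=1+1/(q+1)$. If $\alpha_k\le\alpha_1$ for all $k$, then $\bL^\ba$ has the same dimension as $\bL_{\alpha_1}$.
\end{exs}

The second example shows that the dimension does not determine the indices. They are nevertheless distinguished by a single realization of the compact set.

\begin{thm}\label{thm:sing}
Let $\ba$ and $\tilde\ba$ be distinct finite admissible sequences, possibly of different lengths. Then the laws of $\bL^\ba$ and $\bL^{\tilde\ba}$, on the space of compact subsets of $\oD$, are mutually singular.
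\end{thm}

In particular, the order of the indices matters.

\begin{rk}
The difficulty is that a chord of $\bL^\ba$ does not come with the step at which it was drawn. Our proof does not recover this information, and we do not claim that $\bL^{(k)}$ is a function of $\bL^\ba$. The proof starts from the last index, so it does not cover infinite sequences.
\end{rk}

Our third result describes the faces that remain after infinitely many steps.

\begin{thm}\label{thm:inf}
Let $\ba$ be an infinite admissible sequence.
\begin{itemize}
\item[(i)] If $\prod_k\alpha_k=\infty$, then almost surely every face of $\bL^\ba$ is a triangle.
\item[(ii)] If $\prod_k\alpha_k<\infty$, then almost surely every face of $\bL^\ba$ has infinitely many sides.
\end{itemize}
\end{thm}

\subsection{A coding by labelled trees}

Our trees are finite, rooted and unordered, and no vertex has exactly one child. When the leaves are labelled by $\{1,\dots,n\}$, the tree is determined by its \emph{clusters}, the sets of leaves that descend from a given vertex. Forgetting the labels gives its \emph{shape}.

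Let $U_1,U_2,\dots$ be i.i.d.\ uniform points of $(0,1)$, independent of a lamination $L$. We define $T_n(L)$ as the tree whose clusters are the singletons, the full set $\{1,\dots,n\}$, and the nonempty sets
\[
\{i\le n: s<U_i<t\},\qquad (s,t)\in P(L).
\]
We write $T_n^\ba=T_n(\bL^\ba)$, $T_n^{\alpha}=T_n(\bL_\alpha)$ and $T_n^{(k)}=T_n(\bL^{(k)})$. We let $T_n^{(0)}$ be the \emph{star}, in which all leaves are children of the root.

Let $v$ be a vertex with $m$ children, numbered by their smallest labels. To \emph{substitute} a tree with $m$ labelled leaves at $v$ means to insert it between $v$ and these children, identifying its root with $v$ and its $i$th leaf with the $i$th child.

\begin{thm}\label{thm:subst}
Let $\ba$ be admissible and $n\ge2$.
\begin{itemize}
\item[(i)] If $\ba$ has length at least $2$, then $T_n^\ba$ is obtained from $T_n^{\alpha_1}$ by substituting an independent copy of $T_m^{\ba'}$ at each vertex with $m\ge2$ children.
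\item[(ii)] Given $T_n^{(0)},\dots,T_n^{(k-1)}$, the tree $T_n^{(k)}$ is obtained from $T_n^{(k-1)}$ by substituting an independent copy of $T_m^{\alpha_k}$ at each vertex with $m\ge2$ children.
\end{itemize}
\end{thm}

To prove Theorem \ref{thm:sing}, we look at the small subtrees of $T_n^\ba$ that lie next to a macroscopic branching point. They are asymptotically i.i.d., so their common law can be estimated from one tree. This law satisfies a fixed point equation, which we solve for the indices.

\paragraph*{Notations}
The symbol $\dim$ denotes Hausdorff dimension, and ``null'' refers to Lebesgue measure. We write $\bn$ for the It\^o excursion measure of the stable process and $\zeta$ for the duration of an excursion. The most recent common ancestor of the leaves $i$ and $j$ is $i\wedge j$.

\paragraph*{Outline of the paper}
Section \ref{sec:dim} describes the chords of $\bL^\ba$ and proves Theorem \ref{thm:dim} for finite sequences. Section \ref{sec:trees} proves Theorem \ref{thm:subst}, and Section \ref{sec:sing} proves Theorem \ref{thm:sing}. Infinite sequences are treated in Section \ref{sec:inf}.

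\section{The chords of an iterated lamination and their dimension}\label{sec:dim}

\subsection{Description of the chords}

We first recall some excursion theory (see \cite[Chapters VII and VIII]{Ber96}). The process $X$ is obtained by rescaling an excursion of law $\bn(\cdot\mid\zeta>1)$. Let $\alpha<2$. Under $\bn$, the Markov property at a jump of size $\Delta$ shows that $(f_V(y/\Delta)-f_V(0))_{0\le y\le\Delta}$ is a stable subordinator of index $1/\alpha$. More precisely, the excursions above the running infimum that follow the jump, indexed by their positions $x\in[0,1]$, form a Poisson process of intensity $\Delta\,dx\otimes\bn$.

It follows that, almost surely, every $f_V$ is strictly increasing, is continuous at $0$ and $1$, has infinitely many discontinuities, and has a null closed range contained in $(0,1)$. Moreover, a given null set almost surely contains no discontinuity of any $f_V$.

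Next, if a lamination $L$ has empty interior, then every chord $c$ of the disk contained in $L$ is a chord of $L$. Otherwise, each interior point of $c$ lies on a chord of $L$ crossing $c$. These chords depend continuously on the point, so they sweep out a set with nonempty interior. Hence, when $\dim L<2$, the set $P(L)$ depends only on the compact set $L$.

\begin{lem}\label{lem:chords}
If $L$ is a lamination with at least one chord and no chord ending at $e(0)$, then $\dim L=1+\dim P(L)$.
\end{lem}

\begin{proof}
Let $\Phi(s,t,\lambda)=(1-\lambda)e(s)+\lambda e(t)$. This map is Lipschitz, and $L=\bS^1\cup\Phi(P(L)\times[0,1])$. Since $\dim(E\times[0,1])=\dim E+1$ for every nonempty $E$, the upper bound follows.

The set $P(L)$ is a countable union of sets $E=P(L)\cap(I\times J)$, where $I$ and $J$ are disjoint compact subintervals of $(0,1)$. For the lower bound, it suffices to show that $\Phi$ is bi-Lipschitz on $E\times[1/3,2/3]$.

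Two elements of $E$ are nested, say $s\le s'<t'\le t$. For $r\in[s,t]$, the points $e(r)$ lie on one side of the line through $e(s)$ and $e(t)$, at distance $2\sin(\pi(r-s))\sin(\pi(t-r))$ from it. Apply this to $r=s'$ and $r=t'$. For some $c>0$ depending only on $I$ and $J$, we get
\[
D:=|\Phi(s,t,\lambda)-\Phi(s',t',\lambda')|\ge c\,(|s-s'|+|t-t'|).
\]
Also $|\lambda-\lambda'|\,|e(s)-e(t)|\le D+2\pi(|s-s'|+|t-t'|)$, and $|e(s)-e(t)|$ is bounded below. This proves the claim.
\end{proof}

By the results of \cite{Kor14,LGP08} recalled in the introduction, we obtain almost surely
\begin{equation}\label{eq:base}
\dim P(\bL_\alpha)=1-1/\alpha .
\end{equation}
We now check that the closure in \eqref{eq:def} adds no chord.

\begin{lem}\label{lem:closure}
Let $\ba$ be admissible. Almost surely, the endpoints of the chords of $\bL^\ba$ form a null set that avoids $e(0)$. If $\ba$ has length at least $2$, then almost surely each $f_V$ is continuous at the endpoints of the chords of $L_V$, and
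\begin{equation}\label{eq:P}
P(\bL^\ba)=P(\bL_{\alpha_1})\cup\bigcup_V(f_V\times f_V)\big(P(L_V)\big).
\end{equation}
\end{lem}

\begin{proof}
For length $1$, the first statement follows from \eqref{eq:base} and the positivity of $X$. In general, a chord of $\bL^\ba$ either is a chord of $\bL_{\alpha_1}$ or joins two vertices of one of its faces. This gives the first statement. Applying it to $L_V$, which is independent of $f_V$, gives the continuity.

For finite $\ba$, the right-hand side of \eqref{eq:P} is contained in $P(\bL^\ba)$ by definition. For infinite $\ba$, this follows from the continuity just proved. It remains to show that the corresponding family of chords is closed.

Let $c_n$ be chords of this family that converge to a nondegenerate chord $c$. If $c$ meets no face of $\bL_{\alpha_1}$, it is a chord of $\bL_{\alpha_1}$. Suppose that it meets a face $V$. Since $V$ is open, for large $n$ the chord $c_n$ is the image of some $(s_n,t_n)\in P(L_V)$. Along a subsequence, $(s_n,t_n)\to(s,t)$. If $s=t$ or $(s,t)=(0,1)$, then $c$ is a side of $V$, which does not meet $V$. Hence $(s,t)\in P(L_V)$. The function $f_V$ is continuous at $s$ and $t$, so $c$ is the image of $(s,t)$.
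\end{proof}

\subsection{Proof of Theorem \ref{thm:dim} for finite sequences}

We need a two-dimensional version of the uniform dimension theorem for stable subordinators. The covering argument below is that of Hawkes and Pruitt \cite{HP74}.

\begin{lem}\label{lem:sub}
Let $S$ be a stable subordinator of index $\gamma\in(0,1)$. Almost surely, for all sets $E\subset[0,\infty)^2$ simultaneously, $\dim(S\times S)(E)=\gamma\dim E$.
\end{lem}

The theorem follows quickly from this lemma. Its conclusion is invariant under scaling, so it holds for every $f_V$ with $\gamma=1/\alpha_1$. There are countably many faces, so \eqref{eq:base} and \eqref{eq:P} give
\begin{equation}\label{eq:dimrec}
\dim P(\bL^\ba)=\max\Big(1-\frac1{\alpha_1},\ \frac1{\alpha_1}\sup_V\dim P(L_V)\Big).
\end{equation}
For $\ba$ of length $q$, induction yields $\dim P(\bL^\ba)=\max_{k\le q}(\beta_{k-1}-\beta_k)$, and Lemma \ref{lem:chords} concludes.

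\begin{proof}[Proof of Lemma \ref{lem:sub}]
By scaling, it suffices to consider $E\subset[0,1]^2$, with $\E[e^{-\lambda S(x)}]=e^{-x\lambda^\gamma}$. Fix $0<a<1/\gamma<b$.

Markov's inequality gives $\P(S(2^{-n})\le2^{-bn})\le\exp(1-2^{n(b\gamma-1)})$. By the Borel--Cantelli lemma, for large $n$ the increment of $S$ over every dyadic interval of length $2^{-n}$ exceeds $2^{-bn}$. Thus $|S(x)-S(y)|\ge c|x-y|^b$ on $[0,1]$, for a random $c>0$. The inverse of $S\times S$ is therefore H\"older of order $1/b$, and
\[
\dim(S\times S)(E)\ge b^{-1}\dim E .
\]

Next, $p_n:=\P(S(2^{-n})>2^{-an})\le C2^{-n(1-a\gamma)}$. Choose an integer $K$ with $K(1-a\gamma)>1$. Consider a dyadic interval of length $2^{-n}$, and apply the strong Markov property each time $S$ has advanced by more than $2^{-an}$. The image of the interval is covered by $K$ intervals of length $2^{-an}$, except with probability at most $p_n^K$. Since $\sum_n2^np_n^K<\infty$, for large $n$ every dyadic square of side $2^{-n}$ is mapped into $K^2$ squares of side $2^{-an}$. Hence
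\[
\dim(S\times S)(E)\le a^{-1}\dim E .
\]
Finally, let $a$ and $b$ tend to $1/\gamma$ along sequences.
\end{proof}

\section{The trees spanned by uniform points}\label{sec:trees}

\subsection{One stable lamination}

The lamination $\bL_\alpha$ is coded by the height process of the $\alpha$-stable tree \cite{Kor14}. Thus $T_n^\alpha$ is the skeleton of the subtree spanned by $n$ uniform leaves of that tree. Its law was computed by Duquesne and Le Gall \cite[Theorem 3.3.3]{DLG02}: for a tree $t$ with $n$ labelled leaves,
\begin{equation}\label{eq:DLG}
\P(T_n^\alpha=t)=\frac{\prod_v w_{m(v)}}{\prod_{i=1}^{n-1}(i\alpha-1)},
\qquad w_m=(\alpha-1)\prod_{i=2}^{m-1}(i-\alpha).
\end{equation}
The product is over the internal vertices $v$, and $m(v)$ is the number of children of $v$. We use three known consequences of this formula.

\paragraph*{Branching property}
Given that some disjoint sets are clusters, and given the tree outside them, the subtrees that they carry are independent. A subtree with $j$ leaves is distributed as $T_j^\alpha$, up to relabelling.

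\paragraph*{Galton--Watson description}
Let $\mu^\alpha$ be the critical offspring law with generating function $s+(1-s)^\alpha/\alpha$, that is,
\[
\mu_0^\alpha=1/\alpha,\qquad\mu_1^\alpha=0,\qquad\mu_m^\alpha=w_m/m!\quad(m\ge2).
\]
For $\alpha<2$ we have $\mu_m^\alpha\sim c_\alpha m^{-1-\alpha}$ with $c_\alpha>0$, whereas $\mu_m^2=0$ for $m\ge3$. The number of leaves of a $\mu^\alpha$-Galton--Watson tree has generating function
\[
\sum_{j\ge1}\pi_jz^j=1-(1-z)^{1/\alpha}.
\]
Conditioning this tree to have $n$ leaves, and labelling them uniformly, gives $T_n^\alpha$.

\paragraph*{Marchal's algorithm}
The tree $T_{n+1}^\alpha$ is obtained from $T_n^\alpha$ as follows \cite{Mar08}. Add an extra edge below the root. Give weight $\alpha-1$ to every edge and weight $m-\alpha$ to every vertex with $m\ge2$ children, so that the total weight is $n\alpha-1$. Select an edge or a vertex proportionally to its weight. Attach the leaf $n+1$ to the selected vertex, or to a new vertex in the middle of the selected edge.

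\subsection{Proof of Theorem \ref{thm:subst}}

Let $\alpha<2$, and call an inner side of a face of $\bL_\alpha$ \emph{occupied} if its interval $(f_V(x-),f_V(x))$ contains one of $U_1,\dots,U_n$. The internal vertices of $T_n^\alpha$ correspond to the faces with at least two occupied sides, and their children correspond to these sides.

\begin{lem}\label{lem:shuffle}
Given $T_n^\alpha$, the positions of the sides that correspond to the children of its internal vertices are independent and uniform on $[0,1]$.
\end{lem}

\begin{proof}
Rank the jumps by decreasing size. Define an operation $R_j$ at the $j$th largest jump: give independent uniform new positions to all the excursions above the running infimum that make up this face, and concatenate them in the new order.

The Poisson process of these excursions is invariant under such a resampling. The event that the jump has rank $j$ is not affected by it. Summing over jump times and using the Markov property, we see that $R_j$ preserves $\bn$. It also preserves $\zeta$ and commutes with scaling, so it preserves the law of $X$. The operation rearranges $[0,1]$ in a measure-preserving way. If we move the points $U_i$ accordingly, it preserves the law of $(X,U_1,\dots,U_n)$.

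The operation $R_j$ does not change the labelled tree $T_n^\alpha$, the ranks of the jumps attached to its vertices, or the positions in the other faces. Apply $R_1,\dots,R_K$. On the event that all internal vertices have rank at most $K$, the positions in the statement are now fresh uniform variables. The probability of this event tends to $1$ as $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:subst}]
Let $V$ be a face of $\bL_{\alpha_1}$ whose occupied sides have positions $x_1,\dots,x_m$. By Lemma \ref{lem:closure}, no $x_i$ is an endpoint of a chord of $L_V$. The image of $(s,t)\in P(L_V)$ therefore encloses exactly the sample points that belong to the sides with $s<x_i<t$.

If $m\le1$, this creates no new cluster. If $m\ge2$, the chords of $f_V(L_V)$ substitute at the corresponding vertex the tree spanned in $L_V$ by $x_1,\dots,x_m$. By Lemma \ref{lem:shuffle}, these trees are independent copies of $T_m^{\ba'}$. By \eqref{eq:P}, there are no other chords. This proves (i).

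The same argument applies jointly to all the finite-depth versions of $L_V$, and (ii) follows by induction on $k$.
\end{proof}

\section{Mutual singularity}\label{sec:sing}

In this section, $\ba=(\alpha_1,\dots,\alpha_q)$ is finite.

\subsection{The subtrees next to a branching point}

For two random shapes $A$ and $B$, let $A\circ B$ be obtained by replacing each leaf of $A$ with an independent copy of $B$. This operation is associative in law.

For $1\le k\le q$, let $R_m^k$ be distributed as $T_m^{(\alpha_{k+1},\dots,\alpha_q)}$, with the convention that $R_m^q$ is the star. Let $\cG_k$ be a $\mu^{\alpha_k}$-Galton--Watson tree in which an independent copy of $R_m^k$ is substituted at each vertex with $m\ge2$ children. Define
\[
\cS_0=\text{a single leaf},\qquad\cS_k=\cG_k\circ\cS_{k-1},\qquad\cS^\ba=\cS_q .
\]

In $T_n^\ba$, follow the path from $1\wedge2$ to the leaf $1$, and consider the first $r$ internal vertices strictly after $1\wedge2$. At each of them, choose uniformly a child that is not on the path. Let $\tau_1^n,\dots,\tau_r^n$ be the shapes of the subtrees rooted at these children. If the path is too short, they take a cemetery value.

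\begin{prop}\label{prop:local}
For every $r$, the vector $(\tau_1^n,\dots,\tau_r^n)$ converges in law to $r$ independent copies of $\cS^\ba$ as $n\to\infty$.
\end{prop}

\begin{prop}\label{prop:ident}
The law of $\cS^\ba$ determines the finite sequence $\ba$.
\end{prop}

These two statements imply the singularity.

\begin{proof}[Proof of Theorem \ref{thm:sing}]
By Proposition \ref{prop:ident}, there is a shape $t$ such that $p=\P(\cS^\ba=t)$ and $\tilde p=\P(\cS^{\tilde\ba}=t)$ differ. Consider the event that the proportion of indices $i\le r$ with $\tau_i^n=t$ is closer to $p$ than to $\tilde p$. Given $\varepsilon>0$, take $r$ large and then $n$ large. By Proposition \ref{prop:local}, the event has probability at least $1-\varepsilon$ for $\ba$ and at most $\varepsilon$ for $\tilde\ba$.

Both laminations have dimension less than $2$, so their chords are determined by the compact sets. The event is thus obtained from the compact set and independent randomness, by a procedure that is the same for both sequences. The total variation distance between the two laws is therefore at least $1-2\varepsilon$ for every $\varepsilon$, so it equals $1$.
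\end{proof}

\subsection{Reading the indices}

\begin{proof}[Proof of Proposition \ref{prop:ident}]
Decomposing the Galton--Watson tree at its root gives
\begin{equation}\label{eq:fixed}
\Law(\cS_k)=\frac1{\alpha_k}\Law(\cS_{k-1})+\sum_{m\ge2}\mu_m^{\alpha_k}\,\Law(R_m^k\circ\cS_k).
\end{equation}
By composition, the number of leaves of $\cS_k$ has generating function
\[
g_k(x)=1-(1-x)^{\beta_k}.
\]
In particular, $\cS_k$ is almost surely a single leaf if and only if $k=0$.

We claim that, for $k\ge1$, the law of $\cS_k$ and the sequence $(\alpha_{k+1},\dots,\alpha_q)$ together determine $\alpha_k$, even if $k$ is not known. By \eqref{eq:fixed}, they then determine the law of $\cS_{k-1}$. Starting from $\cS_q$ and the empty sequence, we can thus recover $\alpha_q,\alpha_{q-1},\dots$ in turn, stopping when the current tree is a single leaf. It remains to prove the claim.

\smallskip
\emph{Step 1: removing the earlier indices.}
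Let $N$ be the number of leaves of $\cS_k$, and let $N_c$ be the number of leaves that descend from a child $c$ of its root. For $0\le y\le x<1$, set
\[
H_k(x,y)=\E\Big[\sum_cN_c\,x^{N_c-1}y^{N-N_c}\Big],
\]
where the sum is empty for a single leaf. Since $y\le x$, we have $0\le H_k(x,y)\le g_k'(x)$.

Let $J_m$ be the number of leaves $i$ of $R_m^k$ such that $1\wedge i$ is the root. Then $1\le J_m\le m-1$, and the law of $J_m$ depends only on $m$ and $(\alpha_{k+1},\dots,\alpha_q)$. If a child $c$ of the root of $R_m^k$ carries $\ell$ leaves, then its contribution in $R_m^k\circ\cS_k$ has expectation
\[
\ell\,g_k'(x)\,g_k(x)^{\ell-1}g_k(y)^{m-\ell}.
\]
The labels of $R_m^k$ are exchangeable, so \eqref{eq:fixed} gives
\[
H_k(x,y)=\frac{H_{k-1}(x,y)}{\alpha_k}+g_k'(x)\sum_{m\ge2}m\mu_m^{\alpha_k}\,\E\big[g_k(x)^{m-1-J_m}g_k(y)^{J_m}\big].
\]
Now $g_{k-1}'(x)/g_k'(x)=\alpha_k(1-x)^{\beta_{k-1}-\beta_k}$, which tends to $0$ as $x\uparrow1$. By monotone convergence,
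\[
\lim_{x\uparrow1}\frac{H_k(x,y)}{g_k'(x)}=\sum_{j\ge1}\rho_j(\alpha_k)\,g_k(y)^j,
\qquad\text{where}\quad
\rho_j(\alpha)=\sum_{m>j}m\mu_m^\alpha\,\P(J_m=j).
\]
Both $H_k$ and $g_k$ are determined by the law of $\cS_k$, and $g_k$ maps $[0,1)$ onto itself. Hence this law determines all the coefficients $\rho_j(\alpha_k)$.

\smallskip
\emph{Step 2: the coefficients determine $\alpha_k$.}
Let $\alpha<\tilde\alpha\le2$. Then $\mu_m^{\tilde\alpha}/\mu_m^\alpha\to0$, so there is $j$ such that $\mu_m^{\tilde\alpha}<\mu_m^\alpha$ for all $m>j$.

Moreover, $\P(J_{j+1}=j)>0$. This is clear when $R_{j+1}^k$ is the star. Otherwise, take a binary tree in which the leaf $1$ is a child of the root. It has positive probability by \eqref{eq:DLG}, and later substitutions leave it unchanged.

The sum defining $\rho_j$ involves only values $m>j$. Therefore $\rho_j(\tilde\alpha)<\rho_j(\alpha)$, which proves the claim.
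\end{proof}

\subsection{Proof of Proposition \ref{prop:local}}

We argue by induction on $q$.

\paragraph*{The case $q=1$}
This is the usual convergence to Kesten's tree \cite{Kes86}. Consider the subtree rooted at the child of $1\wedge2$ that leads to the leaf $1$. Its number of leaves $N$ tends to infinity almost surely, since the corresponding side cuts off an arc of positive length. By the branching property, given $N$, it is a Galton--Watson tree conditioned to have $N$ leaves, with a uniformly marked leaf.

Give this subtree a uniform planar order. Fix the numbers $m_1,\dots,m_r$ of children of the first $r$ vertices on the path to the marked leaf. Fix also the shapes $t_{i,l}$, for $1\le l<m_i$, of the subtrees that branch off at the $i$th vertex, and let $j$ be their total number of leaves. For $N>j$, this configuration has conditional probability
\[
\frac{(N-j)\pi_{N-j}}{N\pi_N}\ \prod_{i=1}^r\Big(m_i\mu_{m_i}^{\alpha_1}\prod_{l<m_i}\P(\cG_1=t_{i,l})\Big).
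\]
The first factor tends to $1$, because $\pi_N\sim cN^{-1-1/\alpha_1}$. The product is a probability distribution, because $\mu^{\alpha_1}$ is critical. Under this distribution, given the $m_i$, the side subtrees are independent copies of $\cG_1=\cS^\ba$.

\paragraph*{The induction step}
Let $q\ge2$, so that $\gamma:=1/\alpha_1\in(1/2,1)$. Let $v$ be the vertex $1\wedge2$ of $T_n^{\alpha_1}$, and let $M$ be its number of children. The first two children lead to the leaves $1$ and $2$. The corresponding face has infinitely many sides, so $M\to\infty$ almost surely.

Let $\theta_3,\dots,\theta_M$ be the shapes, in the final tree $T_n^\ba$, of the subtrees rooted at the other children. We first show that
\begin{equation}\label{eq:emp}
\frac1{M-2}\sum_{i=3}^M\delta_{\theta_i}\longrightarrow\Law(\cG_1)\qquad\text{in probability.}
\end{equation}
In Marchal's algorithm, a subtree with $j$ leaves has total weight $\alpha_1(j-\gamma)$, counting the edge below it. The vertex $v$ has weight
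\[
M-\alpha_1=\alpha_1\big((M-2)\gamma+2\gamma-1\big).
\]
The sizes of $\theta_3,\dots,\theta_M$, observed when they change, therefore follow the Chinese restaurant process with parameters $(\gamma,2\gamma-1)$. In that process, the proportion of tables of size $j$ converges almost surely to the coefficient $\pi_j$ of $1-(1-z)^\gamma$ \cite[Lemma 3.11]{Pit06}.

By the branching property and Theorem \ref{thm:subst}, the $\theta_i$ are independent given their sizes. One of size $j$ is distributed as the shape of $T_j^\ba$, which is $\cG_1$ conditioned to have $j$ leaves. The law of large numbers now gives \eqref{eq:emp}.

At $v$ we substitute a copy of $T_M^{\ba'}$, which is independent of the $\theta_i$ given $M$. The vertex $1\wedge2$ of $T_n^\ba$ is the vertex $1\wedge2$ of this copy. By the induction hypothesis, with probability tending to $1$ the next $r$ internal vertices on the path to the leaf $1$ also lie in the copy. The $r$ side subtrees chosen within the copy converge in law to independent copies of
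\[
\cS^{\ba'}=\cG_q\circ\cdots\circ\cG_2 .
\]
Their total number of leaves is tight. The labels $3,\dots,M$ of the copy are exchangeable, so these leaves form a uniform sample without replacement from $\{3,\dots,M\}$.

We obtain $\tau_1^n,\dots,\tau_r^n$ by replacing each sampled leaf $i$ with $\theta_i$. By \eqref{eq:emp}, the replacing trees are asymptotically independent copies of $\cG_1$. Since $\cS^{\ba'}\circ\cG_1$ has the law of $\cS^\ba$, the proof is complete. \qed

\section{Infinitely many iterations}\label{sec:inf}

In this section, $\ba$ is infinite. Note that $\prod_k\alpha_k<\infty$ if and only if
\[
\kappa(\ba):=2\sum_{k\ge1}(\alpha_k-1)<\infty .
\]
By Lemma \ref{lem:closure}, no $U_i$ is an endpoint of a chord. Every cluster of $T_n^\ba$ therefore already appears in some $T_n^{(k)}$, and $T_n^\ba=T_n^{(k)}$ for all large $k$.

\subsection{End of the proof of Theorem \ref{thm:dim}}

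The lamination $\bL^\ba$ has chords that belong to no $\bL^{(k)}$. The following rough bound is enough to control them.

\begin{lem}\label{lem:rough}
Almost surely, $\dim P(\bL^\ba)\le\kappa(\ba)$.
\end{lem}

Indeed, iterate \eqref{eq:dimrec} $k$ times and apply the lemma to the sequence $(\alpha_j)_{j>k}$. With $d_k=\max_{j\le k}(\beta_{j-1}-\beta_j)$, this gives
\[
d_k\le\dim P(\bL^\ba)\le\max\Big(d_k,\ \beta_k\min\Big(2,\ 2\sum_{j>k}(\alpha_j-1)\Big)\Big).
\]
The second term of the maximum tends to $0$: either $\beta_k\to0$, or the series converges. Lemma \ref{lem:chords} then proves Theorem \ref{thm:dim}.

\begin{proof}[Proof of Lemma \ref{lem:rough}]
Assume that $\kappa=\kappa(\ba)$ is finite. Let $h_n^{(k)}$ be the number of internal vertices on the path from the root to the leaf $1$ in $T_n^{(k)}$. It increases with $k$ to the corresponding number $h_n$ for $T_n^\ba$.

By Theorem \ref{thm:subst} (ii), the leaf $n+1$ is inserted in $(T_n^{(j)})_{j\le k}$ as follows. Perform a step of Marchal's algorithm in $T_n^{(1)}$. If a vertex is selected, perform a step with index $\alpha_2$ in the tree substituted at that vertex, and continue in this way. If an edge is selected, a binary vertex is created, and later substitutions leave it unchanged.

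In a tree with $m\ge2$ leaves, a step with index $\alpha$ selects a given vertex with $m'$ children with probability
\[
\frac{m'-\alpha}{m\alpha-1}\le\frac{m'-1}{m-1},
\]
and a given edge with probability at most $(\alpha-1)/(m-1)$. These bounds telescope. A given edge of a tree substituted at step $j$ is thus selected with probability at most $(\alpha_j-1)/(n-1)$.

The height of the leaf $1$ increases, by one, only if the selected edge lies on its ancestral path. A substituted tree with $h\ge1$ internal vertices on this path has $h+1\le2h$ edges on it, counting the extra root edge. So at most $2h_n^{(j)}\le2h_n^{(k)}$ edges of step $j$ are concerned, and
\[
\E\big[h_{n+1}^{(k)}\big]\le\Big(1+\frac\kappa{n-1}\Big)\E\big[h_n^{(k)}\big],\qquad n\ge2 .
\]
Since $h_2^{(k)}=1$, we get $\E[h_n]\le e^\kappa n^\kappa$.

Fix $\varepsilon\in(0,1)$. Almost surely, for all large $n$ among the powers of $2$, we have $h_n\le n^{\kappa+\varepsilon}$, and the points $U_1,\dots,U_n$ cut $[0,1]$ into intervals of length at most $n^{-1+\varepsilon}$. The pairs $(s,t)\in P(\bL^\ba)$ with $s<U_1<t$ produce at most $h_n+1$ clusters. The pairs that produce a given cluster lie in a square of side $n^{-1+\varepsilon}$. This set of pairs therefore has dimension at most $(\kappa+\varepsilon)/(1-\varepsilon)$.

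The same holds with any $U_i$ in place of $U_1$, and every pair encloses some $U_i$. Letting $\varepsilon\to0$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:inf}}

A face $W$ of $\bL^\ba$ lies in a face of $\bL_{\alpha_1}$, so its vertex set is null and avoids $e(0)$. It therefore has one outer side and at least two inner sides, whose intervals fill that of the outer side up to a null set.

There are countably many faces. Almost surely, the interval of each inner side of each face contains sample points, and no sample point is a vertex of a face. If $U_i$ and $U_j$ belong to different inner sides of $W$, then the children of $i\wedge j$ in $T_n^\ba$ correspond to the occupied inner sides of $W$. The number of inner sides of $W$ is thus the increasing limit of the number of children of $i\wedge j$. By exchangeability, it suffices to study this limit for $(i,j)=(1,2)$. We call it $D$.

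By \eqref{eq:DLG}, the tree $T_r^\alpha$ is a star with probability
\[
\sigma_r(\alpha)=\prod_{i=2}^{r-1}\frac{i-\alpha}{i\alpha-1}
=\prod_{i=2}^{r-1}\Big(1-\frac{(i+1)(\alpha-1)}{i\alpha-1}\Big).
\]
In particular, $\sigma_3(\alpha)\le1-(\alpha-1)$ and $\sigma_r(\alpha)\ge1-3r(\alpha-1)$. By Theorem \ref{thm:subst} (ii), the tree $T_r^\ba$ is a star with probability $\prod_k\sigma_r(\alpha_k)$.

\paragraph*{Proof of (i)}
If $\kappa(\ba)=\infty$, then $\prod_k\sigma_3(\alpha_k)=0$. Almost surely no three sample points span a star, so $D=2$. Every face has three sides.

\paragraph*{Proof of (ii)}
Suppose that $\kappa(\ba)<\infty$, and fix $r\ge3$ and $k\ge1$. For $\alpha<2$, the number of children of $1\wedge2$ in $T_n^\alpha$ tends to infinity. By Theorem \ref{thm:subst} and induction, the same holds in probability for $T_n^{(k)}$.

When this vertex has at least $r$ children, consider the first $r$ of them. They still span a star after all later substitutions with conditional probability $\prod_{j>k}\sigma_r(\alpha_j)$, and in that case $D\ge r$. Hence
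\[
\P(D\ge r)\ge\prod_{j>k}\sigma_r(\alpha_j)\ge1-3r\sum_{j>k}(\alpha_j-1).
\]
Letting $k\to\infty$ and then $r\to\infty$ shows that $D=\infty$ almost surely. \qed

\end{document}
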